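\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\vp}{\varphi}
\newenvironment{pf}[1][Proof]{\medskip\noindent{\sc #1.} }{\hfill$\square$\medskip}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\bf The joint law of the extrema and final value of a martingale with jumps.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duembgen and Rogers characterized the joint laws of the minimum, final value, maximum and signature of a stopped simple symmetric random walk. We allow the process to jump over levels. Our main result characterizes the joint laws of the minimum, final value and maximum of an arbitrary uniformly integrable martingale started at zero, and of a wider class of convergent local martingales, with no lattice or continuity assumption. The criterion involves two auxiliary functions, the expected overshoots. We show that these cannot be replaced by a short list of inequalities: on a finite grid exponentially many are needed, and deciding whether a law is attainable is P-complete, even if the final value has only three possible values. When the jumps have a fixed law, in contrast, we give an explicit criterion, including the signature, for every stopped random walk on the integers.
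\end{abstract}

\section{Introduction.}\label{intro}

Let $(M_t)_{t\ge0}$ be a c\`adl\`ag local martingale with $M_0=0$ which converges almost surely to a finite limit. Write
\[
I\equiv\inf_t M_t,\qquad X\equiv M_\infty,\qquad S\equiv\sup_t M_t .
\]
The law $m$ of $(I,X,S)$ is a probability on
\[
\sX\equiv\{(i,x,s)\in\R^3:\ i\le 0\le s,\ i\le x\le s\}.
\]
Which probabilities on $\sX$ arise in this way?

For the pair $(X,S)$ the answer is known. Rogers \cite{R1} gave it both for uniformly integrable martingales, which may jump, and for convergent continuous local martingales; see also Kertz \& R\"osler \cite{KR} and Vallois \cite{V}. For the two extrema together, Duembgen \& Rogers \cite{DR} treated a simple symmetric random walk stopped at a finite time. They also recorded the {\em signature}, which says which extremum was reached later, and found one linear inequality for each value of the extrema and signature. Cox \& Ob\l\'oj \cite{CO} obtained sharp bounds on double exit probabilities of continuous uniformly integrable martingales, and asked how far the law of the triple can be characterized in the manner of Rogers and Vallois.

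The method of \cite{DR} depends on the walk leaving an interval exactly at an endpoint, so that the exit probabilities can be calculated from $m$. A process which jumps will overshoot. When only the maximum is studied this does little harm, since for a uniformly integrable martingale the expected overshoot of the level $b$ is $E[X-b;S>b]$. With two extrema we need to know how that overshoot is shared among the possible values of the running minimum, and $m$ does not tell us this directly.

We shall find that two functions, the expected overshoots at the top and bottom of an interval, are all that has to be added to $m$. Theorem \ref{main} gives the exact conditions which they must satisfy. It covers all uniformly integrable martingales, and a wider class which includes all convergent local martingales with bounded jumps. Necessity is proved in Section \ref{nec} by optional sampling, as in \cite{DR}. One of our conditions concerns the call prices of the process stopped at barriers; Spoida \cite{Sp} used such prices as auxiliary unknowns for the maximum of a continuous martingale. Sufficiency is proved in Section \ref{suff}, where the main task is to construct jumps from a knowledge of their means.

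Theorem \ref{main} does not record the signature. Section \ref{walk} does so for a random walk with any step law on $\Z$, and contains the theorem of \cite{DR} as a special case. The criterion there has no unknowns, and one would like the same to be true for martingales. Section \ref{hedge} shows that no list of inequalities like that of \cite{DR} can achieve this, because the martingale problem contains the maximum flow problem.

\section{The main result.}\label{S1}

We write $m(Y;A)$ for the $m$-integral of $Y$ over $A$. For $a,b>0$ let
\[
H_b\equiv\inf\{t:M_t>b\},\qquad H_{-a}\equiv\inf\{t:M_t<-a\}.
\]
Put $H_0\equiv0$, and $\tau_{ab}\equiv H_{-a}\wedge H_b$ for $a,b\ge 0$. For $a,b>0$ the time $\tau_{ab}$ is infinite exactly on $D_{ab}\equiv\{I\ge-a,\,S\le b\}$. The {\em expected overshoots} of $M$ are
\begin{equation}\label{ud}
u(a,b)=E(M_{\tau_{ab}}-b)^+,\qquad d(a,b)=E(-a-M_{\tau_{ab}})^+ .
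\end{equation}

\begin{definition}
A convergent local martingale $M$ with $M_0=0$ is {\em tame} if $u(a,b)\to0$ as $b\to\infty$ for each $a$, and $d(a,b)\to0$ as $a\to\infty$ for each $b$. A probability $m$ on $\sX$ is {\em consistent} if it is the law of $(I,X,S)$ for some tame $M$.
\end{definition}

Every uniformly integrable martingale is tame, since $u(a,b)\le E(X-b)^+$, and likewise for $d$. So is every convergent local martingale with $E\sup_t|\Delta M_t|<\infty$, since $u(a,b)\le E[\sup_t|\Delta M_t|;S>b]$.

\subsection{Necessity.}\label{nec}

Given a probability $m$ on $\sX$ and {\em any} two real functions $u,d$ on $(0,\infty)^2$, define for $a,b>0$ and $-a\le x\le b$
\begin{align}
\vp_+(a,b)&\equiv\frac{a-m(a+X;D_{ab})-u(a,b)+d(a,b)}{a+b},\label{phip}\\
\vp_-(a,b)&\equiv 1-m(D_{ab})-\vp_+(a,b),\label{phim}\\
C(a,b,x)&\equiv m\bigl((X-x)^+;D_{ab}\bigr)+(b-x)\vp_+(a,b)+u(a,b).\label{Cdef}
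\end{align}
On the axes we set $u(0,b)=\vp_+(0,b)=0$ and $d(a,0)=\vp_-(a,0)=0$, and $C(a,b,x)=(-x)^+$ when $ab=0$.

\begin{proposition}\label{prop1}
Let $M$ be tame, with law $m$ and expected overshoots $u,d$. Then $u$ and $d$ are finite, and for $a,b>0$
\begin{equation}\label{meaning}
\vp_+(a,b)=P(H_b<H_{-a}),\qquad \vp_-(a,b)=P(H_{-a}<H_b).
\end{equation}
Moreover:
\begin{itemize}
\item[\rm(A)] whenever $0\le a<a'$, $0\le b<b'$ and $-a\le x\le b$,
\[
C(a',b',x)-C(a,b',x)-C(a',b,x)+C(a,b,x)\ge0 .
\]
\end{itemize}
\end{proposition}

\begin{pf}
If $c>b$ and $M_{\tau_{ab}}>c$ then $\tau_{ab}=\tau_{ac}$. Hence $u(a,b)\le c-b+u(a,c)$, which is finite for large $c$. The same applies to $d$. So $M$ stopped at $\tau_{ab}$ has an integrable supremum, and is a uniformly integrable martingale. Optional sampling gives
\[
a=E(a+M_{\tau_{ab}})=m(a+X;D_{ab})+(a+b)P(H_b<H_{-a})+u(a,b)-d(a,b),
\]
which proves \eqref{meaning}. It follows that $C(a,b,x)=EY_{\tau_{ab}}$, where $Y=(M-x)^+$, and this holds on the axes too.

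The minimum of $\tau_{ab'}$ and $\tau_{a'b}$ is $\tau_{ab}$, and their maximum $\tau$ is at most $\tau_{a'b'}$. As $Y$ is a submartingale up to $\tau_{a'b'}$,
\[
EY_{\tau_{ab'}}+EY_{\tau_{a'b}}=EY_{\tau_{ab}}+EY_\tau\le EY_{\tau_{ab}}+EY_{\tau_{a'b'}},
\]
and this is (A).
\end{pf}

The second condition expresses the fact that the running minimum cannot change during an upward jump. Call a pair $(\psi,g)$ of functions on $(0,\infty)$ {\em admissible} if both are non-negative, $g(b)\to0$ as $b\to\infty$, and
\begin{equation}\label{adm}
g(b)-g(c)\le\int_b^c\ \inf_{b\le r\le t}\psi(r)\;dt\qquad(0<b<c).
\end{equation}

\begin{proposition}\label{prop2}
In the situation of Proposition \ref{prop1}:
\begin{itemize}
\item[\rm(B$_+$)] for $0\le a<a'$, the pair $\bigl(\vp_+(a',\cdot)-\vp_+(a,\cdot),\ u(a',\cdot)-u(a,\cdot)\bigr)$ is admissible;
\item[\rm(B$_-$)] for $0\le b<b'$, the pair $\bigl(\vp_-(\cdot,b')-\vp_-(\cdot,b),\ d(\cdot,b')-d(\cdot,b)\bigr)$ is admissible.
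\end{itemize}
\end{proposition}

\begin{pf}
By symmetry we need only consider the first pair, $(\psi,g)$ say. With $B_b=\{H_{-a}<H_b<H_{-a'}\}$ we have
\[
\psi(b)=P(B_b),\qquad g(b)=E[M_{H_b}-b;B_b].
\]
Both are non-negative, and $g(b)\le u(a',b)\to0$. Now
\[
g(b)=\int_b^cP(B_b,\,M_{H_b}>t)\,dt+E[(M_{H_b}-c)^+;B_b].
\]
On $B_b\cap\{M_{H_b}>t\}$ we have $H_r=H_b$ for every $r\in[b,t]$, so $B_r$ occurs. The integrand is therefore at most $\inf_{b\le r\le t}\psi(r)$. For the same reason the last term is at most $g(c)$.
\end{pf}

\noindent{\sc Remarks.} (i) Conditions (A) and (B$_\pm$) are convex constraints on $(m,u,d)$.

\smallskip\noindent
(ii) If $M$ is uniformly integrable, then $u(a,b)\uparrow m(X-b;S>b)$ as $a\to\infty$. So $u$ distributes the slack in Doob's maximal inequality over the values of the running minimum. For continuous paths $u=d=0$.

\subsection{Sufficiency.}\label{suff}

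No further conditions are needed, and no regularity has to be assumed of $u$ and $d$.

\begin{theorem}\label{main}
A probability $m$ on $\sX$ is consistent if and only if there are functions $u,d$ on $(0,\infty)^2$ for which {\rm(A)}, {\rm(B$_+$)} and {\rm(B$_-$)} hold.

It is the law of $(I,X,S)$ for a uniformly integrable martingale started at zero if and only if $m(|X|)<\infty$ and there are such functions which also satisfy
\begin{equation}\label{UI}
L\{1-m(D_{LL})\}+u(L,L)+d(L,L)\to0\qquad(L\to\infty).
\end{equation}
\end{theorem}

Condition \eqref{UI} may be compared with the criterion for uniform integrability of Hulley \& Ruf \cite{HR}. The proof has three stages. We turn expected overshoots into distributions, we join these into a discrete-time process whose law is nearly $m$, and we pass to the limit on a time scale which preserves the extrema.

\begin{proposition}\label{prop3}
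Let $(\psi,g)$ be admissible, with $\psi(b)\to0$ as $b\to\infty$, and let $h>0$. There are measures $\pi_k$ on $[kh,\infty)$, $k\ge1$, such that
\[
\pi_k(\R)=\psi(kh),\qquad \int(y-kh)\,\pi_k(dy)=g(kh),\qquad \pi_k\le\pi_{k+1}\ \text{ on }((k+1)h,\infty).
\]
\end{proposition}

\begin{pf}
By scaling we take $h=1$. For $\lambda>0$ let $e_k(\lambda)$ be the least integer $r\ge k$ with $\psi(r)\le\lambda$. It is finite and non-decreasing in $k$, and $e_{k+1}=e_k$ whenever $e_k>k$. For an integer $t\ge k$ the set $\{\lambda:e_k>t\}$ has length $\min\{\psi(k),\ldots,\psi(t)\}$. So \eqref{adm} gives
\begin{equation}\label{hall}
g(k)-g(l)\le\int_0^\infty(e_k\wedge l-k)\,d\lambda\qquad(k<l).
\end{equation}
Letting $l\to\infty$ shows that $g(k)\le\int(e_k-k)\,d\lambda$.

We claim that constants $c_k\in[k,\infty]$ can be chosen so that the functions
\[
y_k(\lambda)\equiv\max_{1\le j\le k}\ \{e_j(\lambda)\wedge c_j\}
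\]
satisfy
\begin{equation}\label{yk}
\int_0^\infty(y_k-k)\,d\lambda=g(k).
\end{equation}
Note that $k\le y_k\le e_k$ whatever the choice, so the integrand vanishes for $\lambda\ge\psi(k)$.

Suppose that $c_1,\ldots,c_{k-1}$ have been chosen. The choice $c_k=k$ gives the integral in \eqref{yk} the value $\int(y_{k-1}-k)^+d\lambda$, where $y_0=0$. We show that this is at most $g(k)$. It is zero if $c_j\le k$ for all $j<k$. Otherwise let $j<k$ be the last index with $c_j>k$. Then $(y_{k-1}-k)^+=(y_j-k)^+$ and $y_j\wedge k=e_j\wedge k$. Using \eqref{yk} for $j$, and then \eqref{hall},
\[
\int(y_{k-1}-k)^+d\lambda=g(j)-\int(e_j\wedge k-j)\,d\lambda\le g(k).
\]
As $c_k$ increases to $\infty$, the integral in \eqref{yk} increases continuously to $\int(e_k-k)\,d\lambda\ge g(k)$. Some $c_k$ therefore gives equality, and the claim follows.

For fixed $\lambda$ define a probability $\kappa_k^\lambda$ on $[k,\infty)$ with mean $y_k$, as follows. If $y_k\le k+1$, take $\kappa_k^\lambda=\delta_{y_k}$. If $y_k>k+1$, take
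\[
\kappa_k^\lambda=\theta\kappa_{k+1}^\lambda+(1-\theta)\delta_{k+1},\qquad \theta=\frac{y_k-k-1}{y_{k+1}-k-1}\in(0,1].
\]
In the second case $e_{k+1}=e_k>k+1$. This shows that the recursion ends after finitely many steps, and also that $\lambda<\psi(k+1)$. In both cases, then, $\kappa_k^\lambda\le1_{\{\lambda<\psi(k+1)\}}\kappa_{k+1}^\lambda$ on $(k+1,\infty)$. The measures $\pi_k=\int_0^{\psi(k)}\kappa_k^\lambda\,d\lambda$ have the required properties.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Propositions \ref{prop1} and \ref{prop2} give the necessity of (A) and (B$_\pm$). If $M$ is uniformly integrable, the expression in \eqref{UI} is
\[
E[|M_{\tau_{LL}}|;\tau_{LL}<\infty]\le E[|X|;\tau_{LL}<\infty],
\]
which tends to zero.

Now suppose that $m,u,d$ satisfy (A) and (B$_\pm$). Then $\vp_\pm\ge0$, and for $a'>a$ we have $\vp_+(a,b)\le\vp_+(a',b)\le1-m(D_{a'b})$. Letting $a'\to\infty$ gives $\vp_+(a,b)\le m(S>b)$, and similarly $\vp_-(a,b)\le m(I<-a)$. So Proposition \ref{prop3} applies to every pair in (B$_\pm$).

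\medskip\noindent{\em Step 1: exit laws.}
Fix $h=2^{-n}$. Let $J_0=[0,h]$ and $J_k=(kh,(k+1)h]$ for $k\ge1$. For $j,k\ge0$ the {\em cell} $(j,k)$ is $\{-I\in J_j,\,S\in J_k\}$; we call $j$ its row and $k$ its column. Take the distribution of $X$ under the restriction of $m$ to this cell, and spread each point outside $h\Z$ onto its two neighbours in $h\Z$, keeping its mean. Call the resulting measure $\mu_{jk}$. The spreading does not change the integral of $(X-x)^+$ when $x\in h\Z$.

Apply Proposition \ref{prop3} to the pair in (B$_+$) with $a=jh$, $a'=(j+1)h$. This gives measures $\pi^+_{jk}$ on $[kh,\infty)$ for $j\ge0$, $k\ge1$. By reflection, (B$_-$) with $b=kh$, $b'=(k+1)h$ gives measures $\pi^-_{jk}$ on $(-\infty,-jh]$ for $j\ge1$, $k\ge0$. Set $\pi^+_{j0}=\pi^-_{0k}=0$. For $j,k\ge1$ define
\[
\rho_{jk}\equiv\sum_{j'<j,\;k'<k}\mu_{j'k'}+\sum_{j'<j}\pi^+_{j'k}+\sum_{k'<k}\pi^-_{jk'},
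\]
and let $\rho_{jk}=\delta_0$ when $jk=0$. The second sum has mass $\vp_+(jh,kh)$, and integrates $y-kh$ to $u(jh,kh)$. The third sum is related in the same way to $\vp_-$ and $d$. So by \eqref{phip}--\eqref{Cdef}, $\rho_{jk}$ is a probability with mean zero, and
\begin{equation}\label{calls}
\int(y-x)^+\rho_{jk}(dy)=C(jh,kh,x)\qquad(x\in h\Z\cap[-jh,kh]).
\end{equation}

\medskip\noindent{\em Step 2: one cell.}
Define the measures of arrivals at the cell $(j,k)$, and of departures from it, by
\begin{align*}
\alpha_{jk}&\equiv\pi^+_{jk}\big|_{[kh,(k+1)h]}+\pi^-_{jk}\big|_{[-(j+1)h,-jh]}+1_{\{j=k=0\}}\delta_0,\\
\beta^+_{jk}&\equiv\pi^+_{j,k+1}-\pi^+_{jk}\big|_{((k+1)h,\infty)},\\
\beta^-_{jk}&\equiv\pi^-_{j+1,k}-\pi^-_{jk}\big|_{(-\infty,-(j+1)h)},\\
\beta_{jk}&\equiv\mu_{jk}+\beta^+_{jk}+\beta^-_{jk}.
\end{align*}
All are non-negative, by Proposition \ref{prop3}, and have finite first moments. From the definitions,
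\[
\beta_{jk}-\alpha_{jk}=\rho_{j+1,k+1}-\rho_{j,k+1}-\rho_{j+1,k}+\rho_{jk}.
\]
Thus $\alpha_{jk}$ and $\beta_{jk}$ have equal mass and equal first moment. We claim that
\[
f(x)\equiv\int(y-x)^+(\beta_{jk}-\alpha_{jk})(dy)=\int(x-y)^+(\beta_{jk}-\alpha_{jk})(dy)
\]
is non-negative for every real $x$.

Since $\alpha_{jk}$ is carried by $W=[-(j+1)h,(k+1)h]$, the two expressions show that $f\ge0$ outside $W$ and at its endpoints. At the other grid points of $W$ we have $f\ge0$ by \eqref{calls} and (A). Strictly between neighbouring grid points of $W$ the measure $\beta_{jk}$ has no mass, so $f$ is concave there. This proves the claim.

Strassen's theorem \cite{St} says that these properties of two measures imply the existence of a Markov kernel $P_{jk}$ with
\[
\alpha_{jk}P_{jk}=\beta_{jk},\qquad \int y\,P_{jk}(x,dy)=x .
\]

\medskip\noindent{\em Step 3: joining the cells.}
We construct a discrete-time process $Y$ which carries a cell as a label. It starts at $0$ in the cell $(0,0)$. From the position $x$ in the cell $(j,k)$ it moves to a point $y$ drawn from $P_{jk}(x,\cdot)$. It then takes one of three actions, with probabilities given by the densities at $y$ of $\mu_{jk}$, $\beta^+_{jk}$, $\beta^-_{jk}$ with respect to $\beta_{jk}$:
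\begin{itemize}
\item[(i)] it stops;
\item[(ii)] it enters the cell $(j,l)$, where $l>k$ is least such that $y\le(l+1)h$;
\item[(iii)] it enters the cell $(l,k)$, where $l>j$ is least such that $y\ge-(l+1)h$.
\end{itemize}
No cell is entered twice. We show by induction on $j+k$ that the position on entering $(j,k)$ has the sub-probability law $\alpha_{jk}$. This is clear for $(0,0)$. If it holds for the earlier cells, their departures have the laws $\beta^\pm$. The steps in row $j$ from a column less than $k$ to a column at least $k$ then have law
\[
\beta^+_{j,k-1}+\sum_{k'<k-1}\beta^+_{jk'}\big|_{(kh,\infty)}=\pi^+_{jk}\qquad(k\ge1),
\]
because the sum telescopes. Those which enter column $k$ are the ones with $y\le(k+1)h$. The same argument for downward steps completes the induction.

There are two consequences. First, $Y$ stops in the cell $(j,k)$ with final position of law $\mu_{jk}$. These measures have total mass one, so $Y$ stops almost surely. When it stops in $(j,k)$, its maximum lies in $[kh,(k+1)h]$ and its minimum in $[-(j+1)h,-jh]$. Its minimum, final value and maximum $(I^n,X^n,S^n)$ can therefore be coupled with a triple of law $m$ so that each coordinate differs by at most $h$.

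Secondly, for $j,k\ge 1$ let $\eta_{jk}$ be the first time that $Y$ stops or enters a cell outside the block $\{j'<j,\,k'<k\}$. Then $\eta_{jk}\le j+k$, the process $Y$ stopped at $\eta_{jk}$ is a martingale, and $Y_{\eta_{jk}}$ has law $\rho_{jk}$.

\medskip\noindent{\em Step 4: the limit.}
We use the range as a clock. For $t\ge0$ let $N^n_t$ be the value of $Y$ at the first time that its running maximum minus its running minimum exceeds $t$, and let $N^n_t=X^n$ if this never happens. A step which increases the range from $t$ to $t'$ then supplies the value of $N^n$ on $[t,t')$. Adding up the upward steps gives the following property, and there is a corresponding one for the minimum.
\begin{itemize}
\item[$(*)$] If at some stage $Y$ has range $t$ and running maximum $s$, then for each $c\ge0$ we have $N^n\ge c$ on a subset of $[0,t)$ of measure at least $s-c$.
\end{itemize}

Let $L$ be a positive integer. For $t<L$, the stopping time which defines $N^n_t$ is at most $\eta_{L/h,L/h}$. So $N^n$ is a c\`adl\`ag martingale, closed on $[0,L)$ by a variable of law $\rho_{L/h,L/h}$. For integers $c\ge L$, the monotonicity in Proposition \ref{prop3} gives
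\[
\int(|y|-c)^+\rho_{L/h,L/h}(dy)\le u(L,c)+d(c,L).
\]
The right side does not depend on $n$, and tends to zero as $c\to\infty$. Hence the family $\{N^n_t:n\ge1,\,t<L\}$ is uniformly integrable.

We use the compactness theorem of Meyer \& Zheng \cite{MZ}, applied on each bounded time interval. It says that a sequence of c\`adl\`ag martingales which is bounded in $L^1$ at each time has a subsequence converging in law to a c\`adl\`ag process, for the topology of convergence in Lebesgue measure on bounded intervals. By Skorokhod's representation we may therefore suppose that, along a subsequence and almost surely,
\[
N^n\to N\ \text{ locally in measure},\qquad (I^n,X^n,S^n)\to(I,X,S),
\]
where $N$ is c\`adl\`ag and $(I,X,S)$ has law $m$. Along a further subsequence, for almost every $t$ we have $N^n_t\to N_t$ almost surely, and so in $L^1$. The martingale property passes to the limit at these times, and extends to all times by right continuity. Thus $N$ is a martingale of mean zero. Set
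\[
M_t=0\quad(t<1),\qquad M_t=N_{t-1}\quad(t\ge1).
\]

In the limit, $I\le N_t\le S$ for all $t$, and $N_t=X$ for $t>S-I$. If $0\le c<c'<S$, then $(*)$ with the level $c'$ shows that $N\ge c$ on a set of positive measure. Hence $\sup M=S$, and likewise $\inf M=I$. So $M$ is a convergent martingale whose minimum, final value and maximum have law $m$.

\medskip\noindent{\em Step 5: the limit is tame.}
Fix $a,b>0$, and integers $a'\in[a+1,a+2)$ and $b'\in[b+1,b+2)$. Let $t_*$ be the first time that $N$ leaves $[-a,b]$. Let $t_n$ be the first time that $N^n$ leaves $(-a',b')$, and let $z_n$ be its value then, with $z_n=0$ if $t_n=\infty$. The corresponding step of $Y$ occurs no later than $\eta_{a'/h,b'/h}$, so optional sampling gives $E(z_n-b')^+\le u(a',b')$.

We claim that $z_n\to N_{t_*}$ on the event $\{t_*<\infty,\,N_{t_*}>b'\}$. Right continuity of $N$ gives $\limsup t_n\le t_*$. Since $N$ stays in $[-a,b]$ before $t_*$, property $(*)$ shows that for large $n$ the process $Y$ stays in $[-a-\frac12,b+\frac12]$ before its step to $z_n$. That step therefore increases the range by at least $\frac12$, and $N^n=z_n$ on $[t_n,t_n+\frac12)$. As $z_n\notin(-a-1,b+1)$, convergence in measure forces $t_n\to t_*$, and then $z_n\to N_{t_*}$.

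By Fatou's lemma,
\[
E(M_{\tau_{ab}}-b)^+\le2\,m(S>b)+u(a',b'),
\]
which tends to zero as $b\to\infty$. The lower overshoot is treated in the same way, so $M$ is tame.

\medskip\noindent{\em Step 6: uniform integrability.}
For integers $L>t$,
\[
E|N^n_t|\le\int|y|\,\rho_{L/h,L/h}(dy)=m(|X|;D_{LL})+L\{1-m(D_{LL})\}+u(L,L)+d(L,L).
\]
Suppose that $m(|X|)<\infty$ and that \eqref{UI} holds. Letting $L\to\infty$ and using Fatou's lemma gives $E|N_t|\le E|X|$ for almost every $t$, and hence for all $t$. Since $N_t\to X$ almost surely, Scheff\'e's lemma gives convergence in $L^1$. So $M$ is uniformly integrable.
\end{pf}

\section{Stopped random walks.}\label{walk}

When the law of the jumps is prescribed, no auxiliary functions are needed. Let $\xi$ be a random walk on $\Z$ started at zero, with any step law other than $\delta_0$; no moments are assumed. Let $I_t$ and $S_t$ be its running extrema. As in \cite{DR}, the signature $\sigma_t$ is $+1$ if $S_t$ was first reached strictly later than $I_t$, and is $-1$ otherwise. Then $Z=(I,\xi,S,\sigma)$ is a Markov chain started at $z_0=(0,0,0,-1)$. Its state space $\sZ$ consists of $z_0$ and the integer points $(i,x,s,\sigma)$ of $\sX\times\{-1,+1\}$ for which $s>0$ if $\sigma=+1$, and $i<0$ if $\sigma=-1$.

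For integers $a,b\ge0$ let $G_{ab}(x,y)<\infty$ be the expected number of visits to $y$ made by the walk from $x$ before it leaves $[-a,b]$. For a probability $m$ on $\sZ$ define
\begin{align*}
\chi_+(a,b)&\equiv\frac{G_{ab}(0,b)-m\bigl(G_{ab}(X,b);\,I\ge-a,\,S<b\bigr)}{G_{ab}(b,b)}&&(a\ge0,\ b\ge1),\\
\chi_-(a,b)&\equiv\frac{G_{ab}(0,-a)-m\bigl(G_{ab}(X,-a);\,I>-a,\,S\le b\bigr)}{G_{ab}(-a,-a)}&&(a\ge1,\ b\ge0),
\end{align*}
with $\chi_+(-1,b)=\chi_-(a,-1)=0$.

\begin{theorem}\label{rw}
A probability $m$ on $\sZ$ is the law of $Z_T$ for some almost surely finite randomized stopping time $T$ if and only if, for all integers $a,b\ge0$ and $y\in[-a,b]$,
\begin{align}
m\bigl(G_{ab}(X,y);I=-a,S=b,\sigma=+1\bigr)&\le\{\chi_+(a,b)-\chi_+(a-1,b)\}\,G_{ab}(b,y),\label{rwp}\\
m\bigl(G_{ab}(X,y);I=-a,S=b,\sigma=-1\bigr)&\le\{\chi_-(a,b)-\chi_-(a,b-1)\}\,G_{ab}(-a,y).\label{rwm}
\end{align}
Here \eqref{rwp} is required when $b\ge1$, and \eqref{rwm} when $a\ge1$.
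\end{theorem}

\begin{pf}
Let $P$ be the transition matrix of $Z$, and let $U=\sum_{n\ge0}P^n$, so that $U(z',z)\le U(z,z)<\infty$. Write $\delta$ for the unit mass at $z_0$. We use Rost's criterion \cite{Rost}, by which $m$ is a stopped law if and only if $\nu\equiv\delta U-mU\ge0$.

For completeness we recall the argument. If $m'$ is the law of $Z_T$ on $\{T<\infty\}$, the expected occupation measure before $T$ is $\nu'=\delta U-m'U$. This gives necessity. Conversely, suppose that $\nu\ge0$, and note that $m+\nu=\delta+\nu P$. At each visit to $z$, stop with probability $m(z)/(m(z)+\nu(z))$, reading $0/0$ as $1$. By induction on $n$, the expected number of visits to $z$ up to and including time $n\wedge T$ is at most $m(z)+\nu(z)$. So $m'\le m$ and $\nu'\le\nu$. But then $(m-m')U=\nu'-\nu\le0$, which forces $m'=m$.

It remains to calculate $\nu$. We have $\nu(z_0)=(1-m(z_0))G_{00}(0,0)\ge0$. Now let $z=(-a,y,b,+1)$ and $z'=(i,x,s,\sigma)$. If $(i,s,\sigma)=(-a,b,+1)$, then $U(z',z)=G_{ab}(x,y)$. Otherwise $z$ can be reached only by setting a new maximum exactly at $b$ while the running minimum is $-a$. In this case
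\[
U(z',z)=1_{\{s<b\}}\left\{1_{\{i\ge-a\}}\frac{G_{ab}(x,b)}{G_{ab}(b,b)}-1_{\{i>-a\}}\frac{G_{a-1,b}(x,b)}{G_{a-1,b}(b,b)}\right\}G_{ab}(b,y),
\]
the second term being absent when $a=0$. Integrating against $\delta-m$ shows that $\nu(z)\ge0$ is \eqref{rwp}. The remaining states give \eqref{rwm}.
\end{pf}

\noindent{\sc Remark.} For the simple symmetric walk,
\[
G_{ab}(x,y)=\frac{2\,(x\wedge y+a+1)(b+1-x\vee y)}{a+b+2}.
\]
So $G_{ab}(x,y)/G_{ab}(b,y)\le b+1-x$, with equality at $y=-a$. Then \eqref{rwp} reduces to
\[
m(b+1-X;\,I=-a,\,S=b,\,\sigma=+1)\le\chi_+(a,b)-\chi_+(a-1,b),
\]
which is the condition of \cite{DR} for a grid of unit spacing.

\section{Hedging.}\label{hedge}

In \cite{DR} each inequality of the characterization corresponds to a trading strategy, and robust hedges are built from these. On the grid $\{-L,\ldots,L\}$ there are $O(L^2)$ such inequalities. We now ask how many are needed when the price may be any martingale. We first observe that for a law of finite support, consistency is a finite linear program.

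\begin{proposition}\label{prop4}
Let $m$ have finite support, and let $\Lambda$ consist of $0$ and the possible values of $I$, $X$ and $S$. If a tame $M$ has law $m$, its running extrema change only by jumps to points of $\Lambda$. Consistency of $m$ is equivalent to the feasibility of a linear program with $O(|\Lambda|^3)$ variables and constraints.
\end{proposition}

\begin{pf}
Such an $M$ is a bounded martingale. Let $0\le b<b'$ be neighbours in $\Lambda$, and let $\theta=\inf\{t:M_t>b\}$. For $b<c<b'$ the events $\{\theta<\infty\}$ and $\{H_c<\infty\}$ agree almost surely, and on them $M_\theta=E[M_{H_c}\mid\mathcal F_\theta]\ge c$. So $M_\theta\ge b'$. If $M_\theta>b'$, we repeat the argument with $b'$ in place of $b$. Hence $M_\theta\in\Lambda$, and the minimum is treated in the same way.

Consider the states $z=(i,x,s)\in\sX\cap\Lambda^3$ with $x\in\{i,s\}$. These describe $M$ at time zero and at the times when it sets a new extremum. For $y\in\Lambda\setminus[i,s]$, let $f(z,y)$ be the probability that $z$ occurs and the next new extremum is $y$. For $y\in\Lambda\cap[i,s]$, let it be the probability that $z$ is the last state and $X=y$. Then $f\ge0$, and:
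\begin{itemize}
\item[(i)] $\sum_yf(z,y)$ equals the total flow into $z$, taken to be $1$ for $z=(0,0,0)$;
\item[(ii)] $\sum_y(y-x)f(z,y)=0$, by optional sampling;
\item[(iii)] $\sum_{x\in\{i,s\}}f((i,x,s),y)=m(\{(i,y,s)\})$ for $i\le y\le s$.
\end{itemize}
Conversely, given a non-negative solution, run the chain whose transition probabilities from $z$ are proportional to $f(z,\cdot)$. No state can recur, so by (i) and induction on $s-i$ its flows are $f$. It is a martingale by (ii), and has law $m$ by (iii).
\end{pf}

The signature can be prescribed here as well, by keeping the terms of (iii) separate.

We now construct a family of laws for which consistency is a transportation problem. Let $n\ge1$, and put
\[
L=n+2,\qquad V=\{2,\ldots,L-1\},\qquad K=L^2,\qquad \varepsilon=1/(18L^4).
\]
Suppose given numbers $w_{ab},r_a,q_b\in[0,1]$ for $a,b\in V$. Let $m$ have the following masses, for $a,b\in V$.
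\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|}
\hline
$(I,X,S)$ & mass\\
\hline\hline
$(-a,0,b)$ & $\varepsilon w_{ab}$\\
$(-a,0,1)$ & $\varepsilon K$\\
$(-1,0,b)$ & $\varepsilon K$\\
$(-a,L,L)$ & $\varepsilon(K+r_a)/(L-1)$\\
$(-L,-L,b)$ & $\varepsilon(K+q_b)/(L-1)$\\
\hline
\end{tabular}
\end{center}
These add up to less than $\frac13$. Put the remaining mass at $(0,L,L)$, $(-L,-L,0)$ and $(0,0,0)$, in such a way that $X$ is uniform on $\{-L,0,L\}$. The probability $m$ is an affine function of $(w,r,q)$.

\begin{proposition}\label{prop5}
This law is consistent if and only if there are numbers $y_{ab}$ with
\begin{equation}\label{split}
0\le y_{ab}\le w_{ab},\qquad \sum_{b\in V}y_{ab}\le r_a,\qquad \sum_{a\in V}(w_{ab}-y_{ab})\le q_b .
\end{equation}
\end{proposition}

\begin{pf}
Suppose that a tame $M$ has law $m$. It is bounded, and it attains its extrema by Proposition \ref{prop4}. For $1\le a\le L-1$, let $\theta_a$ be the first time at which the running minimum is $-a$ and $M\ge1$. Buy one unit at $\theta_a$, and sell it at $H_{-a}$, or at the final value if $H_{-a}=\infty$. If the trade is made, its gain is at most $L-1$ on $\{I=-a,X=L\}$, at most $-1$ on $\{I=-a,X=0\}$, and negative otherwise. The expected gain is zero, so
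\begin{equation}\label{row}
P(\theta_a<\infty,\,I=-a,\,X=0)\le(L-1)\,m(I=-a,\,X=L).
\end{equation}
For $1\le b\le L-1$, let $\theta'_b$ be the first time at which the running maximum is $b$ and $M\le-1$. The reflected strategy gives
\begin{equation}\label{col}
P(\theta'_b<\infty,\,S=b,\,X=0)\le(L-1)\,m(S=b,\,X=-L).
\end{equation}
On the event $F_{ab}=\{(I,X,S)=(-a,0,b)\}$ at least one of $\theta_a$, $\theta'_b$ is finite, as we see by looking at the time when the later extremum is first reached.

The right side of \eqref{col} vanishes for $b=1$, so $\theta_a<\infty$ almost surely on $F_{a1}$. Similarly $\theta'_b<\infty$ almost surely on $F_{1b}$. For $a,b\in V$, these events contribute $\varepsilon K$ to the left sides of \eqref{row} and \eqref{col}, whose right sides are $\varepsilon(K+r_a)$ and $\varepsilon(K+q_b)$. Hence $y_{ab}=P(F_{ab},\,\theta_a<\infty)/\varepsilon$ solves \eqref{split}.

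Conversely, let $y$ solve \eqref{split}, and put $\bar y_a=\sum_by_{ab}$. For $a,b\in V$ give the following paths the probabilities shown.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|}
\hline
path & probability divided by $\varepsilon$\\
\hline\hline
$0,\,-a,\,1,\,b,\,0$ & $y_{ab}$\\
$0,\,-a,\,1,\,b,\,L$ & $\frac{b\,y_{ab}}{L-b}$\\
$0,\,-a,\,1,\,0$ & $K$\\
$0,\,-a,\,1,\,L$ & $\frac{K+\bar y_a}{L-1}-\sum_b\frac{b\,y_{ab}}{L-b}$\\
$0,\,-a,\,L$ & $\frac{r_a-\bar y_a}{L-1}$\\
$0,\,-a,\,-L$ & $\frac{1}{L-a}\bigl\{a(K+\bar y_a)+(L+a)\frac{K+r_a}{L-1}\bigr\}$\\
\hline
\end{tabular}
\end{center}
The fourth entry is positive, since the sum is at most $L-1<K/(L-1)$. Add the reflected family of paths, which begin $0,b$, using $w-y$ and $q$ in place of $y$ and $r$. For each $a$ the entries add up to at most $(K+1)(L+4)\le3L^3$, so the two families together have probability less than $\frac13$. Give the remaining probability to the constant path and to the paths $0,L$ and $0,-L$, so that $X$ is uniform.

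From the table, the conditional mean of $X$ is $b$ given the beginning $0,-a,1,b$. It is $1$ given $0,-a,1$, and $-a$ given $0,-a$. The reflected statements also hold, and $EX=0$. We have therefore defined a bounded martingale. Its law agrees with $m$ at the points in the first table. It agrees at the other three points because $X$ is uniform.
\end{pf}

\begin{theorem}\label{nogo}
\begin{itemize}
\item[\rm(i)] Let $L\ge3$ be an integer. Any system of linear inequalities which characterizes the consistent laws among the probabilities on $\sX\cap\{-L,\ldots,L\}^3$ has at least $(2^{L-2}-1)^2$ members.
\item[\rm(ii)] Deciding whether a finitely supported law with rational data is consistent is P-complete under logarithmic-space reductions. This remains so when $X$ is required to be uniform on three points.
\end{itemize}
\end{theorem}

\begin{pf}
(i) In \eqref{split} each supply $w_{ab}$ is to be shared between two destinations, with capacities $r_a$ and $q_b$. By the supply--demand theorem of Gale \cite{Gale}, this is possible if and only if no set of supplies exceeds the total capacity available to it. This means that
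\begin{equation}\label{gale}
\sum_{a\in R,\;b\in Q}w_{ab}\le\sum_{a\in R}r_a+\sum_{b\in Q}q_b
\end{equation}
for all non-empty $R,Q\subseteq V$.

Take $r_a=q_b=\frac13$. The $w\in[0,1]^{V\times V}$ satisfying \eqref{gale} form a polytope of full dimension. Given $R$ and $Q$, let $w$ equal $\frac13(|R|^{-1}+|Q|^{-1})$ on $R\times Q$, and zero elsewhere. For non-empty $R',Q'$,
\[
|R\cap R'|\,|Q\cap Q'|\,\bigl(|R|^{-1}+|Q|^{-1}\bigr)\le|Q\cap Q'|+|R\cap R'|\le|Q'|+|R'|,
\]
with equality throughout exactly when $(R',Q')=(R,Q)$. So a slightly larger multiple of $w$ lies in the cube and violates only the inequality indexed by $(R,Q)$. The polytope therefore has $(2^n-1)^2$ facets other than those of the cube. Since $m$ is affine in $w$, Proposition \ref{prop5} shows that a system as in (i) describes this polytope within the cube. If the system is finite, it needs a different member for each of these facets.

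\smallskip\noindent
(ii) The problem is in P by Proposition \ref{prop4}, since linear programming is in P \cite{Kh}. For hardness we use the theorem of Lengauer \& Wagner \cite{LW}, which builds on \cite{GSS}. It says that deciding whether a directed network, with capacities $w_e$ written in binary, carries a flow of a given value $v$ is P-complete under logarithmic-space reductions.

Discard loops and subdivide every edge, so that the network is bipartite and has no parallel edges. Let $\gamma_x$ be $v$ at the source, $-v$ at the sink, and $0$ at the other vertices. Give the vertex $x$ the allowance $\gamma_x+\sum_{e\text{ into }x}w_e$. If this is negative at the sink, there is no such flow, and we output a fixed inconsistent law of the family above.

Otherwise, charge a part $f_e$ of each $w_e$ to the tail of $e$, and the rest to its head. The allowance at $x$ is respected exactly when the net outflow of $f$ from $x$ is at most $\gamma_x$. The net outflows and the $\gamma_x$ both sum to zero. So all the allowances are respected exactly when $f$ is a flow of value $v$. After padding with zeros and dividing by a common constant, this is an instance of \eqref{split}. The corresponding law $m$ can be written down in logarithmic space, and Proposition \ref{prop5} completes the reduction.
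\end{pf}

The inequality \eqref{gale} comes from running the strategies behind \eqref{row} and \eqref{col} for the minima indexed by $R\cup\{1\}$ and the maxima indexed by $Q\cup\{1\}$. Part (i) says that none of these inequalities follows from the others. With jumps, then, the basic hedges have to be indexed by sets of barriers, where pairs of barriers were enough in \cite{DR}. Part (ii) applies to nonlinear criteria too: unless $\mathrm{NC}=\mathrm{P}$, no criterion for consistency can be evaluated in polylogarithmic parallel time with polynomially many processors, as the inequalities of \cite{DR} can.

\begin{thebibliography}{99}

\bibitem{CO}
A.~M.~G. Cox and J.~Ob\l\'oj.
\newblock On joint distributions of the maximum, minimum and terminal value of a continuous uniformly integrable martingale.
\newblock {\em Stochastic Processes and their Applications}, 125:3280--3300, 2015.

\bibitem{DR}
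M.~Duembgen and L.~C.~G. Rogers.
\newblock The joint law of the extrema, final value and signature of a stopped random walk.
\newblock arXiv:1403.0220, 2014.

\bibitem{Gale}
D.~Gale.
\newblock A theorem on flows in networks.
\newblock {\em Pacific Journal of Mathematics}, 7:1073--1082, 1957.

\bibitem{GSS}
L.~M. Goldschlager, R.~A. Shaw, and J.~Staples.
\newblock The maximum flow problem is log space complete for P.
\newblock {\em Theoretical Computer Science}, 21:105--111, 1982.

\bibitem{HR}
H.~Hulley and J.~Ruf.
\newblock Weak tail conditions for local martingales.
\newblock {\em Annals of Probability}, 47:1811--1825, 2019.

\bibitem{KR}
R.~P. Kertz and U.~R\"osler.
\newblock Martingales with given maxima and terminal distributions.
\newblock {\em Israel Journal of Mathematics}, 69:173--192, 1990.

\bibitem{Kh}
L.~G. Khachiyan.
\newblock A polynomial algorithm in linear programming.
\newblock {\em Soviet Mathematics Doklady}, 20:191--194, 1979.

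\bibitem{LW}
T.~Lengauer and K.~W. Wagner.
\newblock The binary network flow problem is logspace complete for P.
\newblock {\em Theoretical Computer Science}, 75:357--363, 1990.

\bibitem{MZ}
P.-A. Meyer and W.~A. Zheng.
\newblock Tightness criteria for laws of semimartingales.
\newblock {\em Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 20:353--372, 1984.

\bibitem{R1}
L.~C.~G. Rogers.
\newblock The joint law of the maximum and terminal value of a martingale.
\newblock {\em Probability Theory and Related Fields}, 95:451--466, 1993.

\bibitem{Rost}
H.~Rost.
\newblock The stopping distributions of a Markov process.
\newblock {\em Inventiones Mathematicae}, 14:1--16, 1971.

\bibitem{Sp}
P.~Spoida.
\newblock Characterization of market models in the presence of traded vanilla and barrier options.
\newblock arXiv:1411.4193, 2014.

\bibitem{St}
V.~Strassen.
\newblock The existence of probability measures with given marginals.
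\newblock {\em Annals of Mathematical Statistics}, 36:423--439, 1965.

\bibitem{V}
P.~Vallois.
\newblock On the joint distribution of the supremum and terminal value of a uniformly integrable martingale.
\newblock In {\em Stochastic Processes and Optimal Control}, pages 183--199. Gordon and Breach, 1993.

\end{thebibliography}

\end{document}
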